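\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Existence and uniqueness for the pressureless Euler equations with a semiconvex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mass on the real line which interacts through an even, semiconvex potential $W$ and sticks together upon collision. We show that the pressureless Euler equations have an entropy solution for all data with finite energy and second moment, without any differentiability or growth assumption on $W$. We then prove uniqueness and stability when the force is the sum of an attractive singularity at the origin, such as that of $|x|^p$ with $1\le p<2$, and a function whose modulus of continuity satisfies $\int_0^1 (r\omega(r))^{-1/2}dr=\infty$. The condition on $\omega$ is sharp: for every other modulus, uniqueness can fail with four particles. It can also fail for a convex $C^1$ potential.
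\end{abstract}

\section{Introduction}
The {\it pressureless Euler equations} on $\R\times(0,\infty)$ are the mass balance
\be\label{mass}
\partial_t\rho+\partial_x(\rho v)=0
\ee
and the momentum balance
\be\label{mom}
\partial_t(\rho v)+\partial_x(\rho v^2)=-\rho(W'*\rho).
\ee
They describe the distribution $\rho$ and velocity $v$ of particles which act on one another through a potential $W$ and merge when they meet. Hynd \cite{H1} constructed solutions satisfying an entropy inequality when $W$ is even, semiconvex and $C^1$, $W'$ grows at most linearly, and the initial velocity is absolutely continuous. We have two aims: to remove the regularity and growth hypotheses from this theorem, and to decide whether the solution is unique.

Our only standing assumption is that $W:\R\to\R$ is even and that, for some $c\ge0$,
\be\label{semi}
U(x):=W(x)+\frac c2x^2\quad\text{is convex}.
\ee
We write $\partial W(x)$ for the closed interval between the one-sided derivatives of $W$ at $x$, and set
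\[
S(t):=\frac{\sinh(\sqrt c\,t)}{\sqrt c},\qquad
\ell(t):=\frac{S'(t)}{S(t)}=\frac{\sqrt c}{\tanh(\sqrt c\,t)},
\]
with $S(t)=t$ and $\ell(t)=1/t$ if $c=0$. {\it Initial data} will always consist of a Borel probability measure $\rho_0$ on $\R$ with finite second moment and a function $v_0\in L^2(\rho_0)$.

\begin{defn}\label{def}
Let $(\rho_t)_{t\ge0}$ be a narrowly continuous family of probability measures starting at $\rho_0$. A {\it pair force} for $\rho$ is a Borel function $\sigma(x,y,t)$ which is integrable with respect to $d\rho_t(x)d\rho_t(y)dt$ over bounded time intervals and satisfies
\[
\sigma(x,y,t)=-\sigma(y,x,t)\in\partial W(x-y)
\]
almost everywhere for this measure. The family $\rho$ and a Borel function $v$ form a {\it weak solution} if $t\mapsto\int v^2d\rho_t$ is essentially bounded on bounded intervals and, for some pair force $\sigma$ and all $\phi\in C_c^\infty(\R\times[0,\infty))$,
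\begin{align}
\int_0^\infty\!\!\int(\partial_t\phi+v\partial_x\phi)\,d\rho_tdt+\int\phi(\cdot,0)\,d\rho_0&=0,\label{wmass}\\
\int_0^\infty\!\!\int(\partial_t\phi+v\partial_x\phi)v\,d\rho_tdt+\int\phi(\cdot,0)v_0\,d\rho_0
&=\int_0^\infty\!\!\iint\phi(x,t)\sigma\,d\rho_t(x)d\rho_t(y)dt.\label{wmom}
\end{align}
A weak solution is an {\it entropy solution} if
\be\label{ent}
(v(x,t)-v(y,t))(x-y)\le\ell(t)(x-y)^2
\ee
for almost every $t>0$ and $\rho_t\otimes\rho_t$ almost every $(x,y)$, and
\be\label{kin}
\operatorname*{ess\,lim\,sup}_{t\to0^+}\int v(x,t)^2d\rho_t(x)\le\int v_0^2\,d\rho_0.
\ee
\end{defn}

\begin{rem}
If $W$ is differentiable away from the origin, then necessarily $\sigma=W'(x-y)$, with the convention $W'(0)=0$. In that case \eqref{wmom} is the usual weak form of \eqref{mom}. Condition \eqref{kin} prevents an atom from splitting at $t=0$, which \eqref{ent} alone would allow. Two solutions are identified if they have the same $\rho$ and their velocities agree $d\rho_tdt$ almost everywhere.
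\end{rem}

The total energy is
\[
E(t):=\frac12\int v(x,t)^2d\rho_t(x)+\frac12\iint W(x-y)\,d\rho_t(x)d\rho_t(y),
\]
where $E(0)\in(-\infty,\infty]$ is computed from the data. Our first result contains the main theorem of \cite{H1}.

\begin{thm}\label{exist}
If $E(0)<\infty$, there is an entropy solution such that $E(t)\le E(s)\le E(0)$ for almost every $0<s\le t$.
\end{thm}

By a {\it modulus} we mean a continuous, concave, nondecreasing $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The condition relevant to uniqueness is
\be\label{osg}
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty.
\ee
If $\omega(r)=r\log^q(1/r)$ near $0$, it holds precisely for $q\le2$. We will consider forces of the form
\be\label{split}
W'(x)=A(x)+\alpha+\int_0^xk(y)\,dy,\qquad x>0,
\ee
where
\begin{enumerate}[(a)]
\item $A:\R\to\R$ is odd and $|A(x)-A(y)|\le\omega(|x-y|)$ for a modulus satisfying \eqref{osg};
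\item $\alpha\ge0$, and $k:(0,\infty)\to[0,\infty)$ is nonincreasing and integrable near $0$, with $x^2k(x)$ nondecreasing.
\end{enumerate}
Our main theorem is the following.

\begin{thm}\label{unique}
Suppose $W'$ has the form \eqref{split}.
\begin{enumerate}[(i)]
\item For all initial data, there is exactly one entropy solution.
\item If $(\mathrm{id},v_0^n)_\#\rho_0^n\to(\mathrm{id},v_0)_\#\rho_0$ in the quadratic Wasserstein distance on $\R^2$, the corresponding entropy solutions satisfy $\rho^n_t\to\rho_t$ in the quadratic Wasserstein distance, locally uniformly in $t\ge0$.
\end{enumerate}
If $\rho_0$ has compact support and $v_0$ is bounded, the conclusion of $(i)$ only requires a decomposition \eqref{split} on each bounded interval $(0,R)$.
\end{thm}

The theorem applies to $W(x)=|x|^p$ for all data if $1\le p\le2$, and for bounded data if $p>2$. When $W$ is $C^1$, part $(ii)$ shows that sticky particle approximations converge without passing to a subsequence.

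\begin{rem}
Hypothesis (b) allows every semiconvex singularity at the origin which does not oscillate. Indeed, let $W\in C^2(\R\setminus\{0\})$, and suppose $W''$ is bounded on $[x_0,\infty)$ while $W''$ and $x^2W''$ are monotone on $(0,x_0]$. Take $\alpha=W'(0+)$. If $W''$ is bounded, take $k=0$. Otherwise $W''$ decreases from $+\infty$, and we may assume it is positive on $(0,x_0]$. As it is integrable there, $x^2W''\to0$ at $0$, so $x^2W''$ is nondecreasing; take $k(x)=W''(\min\{x,x_0\})$. In both cases $A$ is Lipschitz.
\end{rem}

One might hope that semiconvexity alone implies uniqueness. This is false, and \eqref{osg} is the exact threshold.

\begin{thm}\label{non}
\begin{enumerate}[(i)]
\item Let $\omega$ be any modulus for which \eqref{osg} fails. There is an even, semiconvex $W\in C^1(\R)$ with $|W'(x)-W'(y)|\le C\omega(|x-y|)$ for which some initial data consisting of four equal point masses have two distinct entropy solutions.
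\item There is an even, convex $W\in C^1(\R)$ for which some compactly supported initial data have two distinct entropy solutions, with $c=0$.
\end{enumerate}
In both cases $W'$ is bounded, and $v_0$ is bounded and absolutely continuous.
\end{thm}

Both examples satisfy all the hypotheses of \cite{H1}. The sharpness asserted here concerns moduli of continuity; we do not characterize the individual potentials for which uniqueness holds. In particular, we leave open the case of superquadratic $W$ with unbounded data, and whether the condition on $x^2k$ is needed.

The existence theory began with E, Rykov and Sinai \cite{ERS} and Brenier and Grenier \cite{BG}. Building on Natile and Savar\'e \cite{NS}, Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW} treated square integrable velocities for $C^1$ potentials with linearly growing derivative and for $W=\pm|x|$. Their Lagrangian solutions are unique when the force is Lipschitz in Lagrangian coordinates. Related selection principles based on scalar conservation laws appear in \cite{NT,CG,LT}. Hynd refined his theorem and included $W=|x|$ in \cite{H2}, and Xie et al.\ \cite{X} obtained possibly nonsticky solutions for confining $C^1$ potentials and compactly supported data. The new feature of Theorem \ref{exist} is that it allows arbitrary growth and corners of $W$ along with general data.

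Uniqueness among weak solutions which satisfy an entropy inequality and an initial energy condition is due to Huang and Wang \cite{HW} for $W=0$ and bounded velocities; see the account in \cite{CG} of its extension to $W=|x|$ with bounded data. Hynd and Kim \cite{HK} recently proved it for $W=0$ and $v_0\in L^2(\rho_0)$, and suggested that a Lagrangian approach could be useful in the presence of interactions. We follow their plan of first showing that every entropy solution is Lagrangian. We know of no earlier uniqueness theorem for $|x|^p$ with $1<p<2$. The main new point is Lemma \ref{key}: the quantitative sticky particle property of \cite{H1} gives the singular part of the force a favorable sign once time is weighted by $S^{-2}$.

Several other ideas are borrowed. Describing collisions by conditional expectation goes back to Dermoune \cite{D}. Our control of rapidly growing forces follows Strauss's argument for wave equations \cite{St}, and the time integration in Lemma \ref{key} is modeled on Ladyzhenskaya's uniqueness proof for hyperbolic equations \cite{La}. Second order Osgood conditions such as \eqref{osg} are known from the Vlasov--Poisson system \cite{M,CISS}. Nonuniqueness caused by accumulating impacts occurs in obstacle problems \cite{Sc} and for sticky particles in several dimensions \cite{BN}.

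Section \ref{S2} introduces Lagrangian solutions, which include finite sticky particle systems, and proves that they are compact. In section \ref{S3} we relate them to entropy solutions and prove Theorem \ref{exist}. Theorems \ref{unique} and \ref{non} are proved in sections \ref{S4} and \ref{S5}.

\section{Sticky particle trajectories}\label{S2}
We label particles by $m\in(0,1)$, write $\ip fg=\int_0^1fg\,dm$, and denote the norm of $L^2=L^2(0,1)$ by $\|\cdot\|$. From now on, $\iint$ without a measure is taken over $(m,m')\in(0,1)^2$. Let $\K\subset L^2$ be the closed convex cone of nondecreasing functions. The map $X\mapsto X_\#dm$ is an isometry from $\K$ onto the quadratic Wasserstein space. We represent the data by the $X_0\in\K$ corresponding to $\rho_0$ and by $V_0:=v_0\circ X_0$.

We call $g$ a {\it function of} $X\in\K$ if $g=h\circ X$ almost everywhere for a Borel $h$. Equivalently, $g$ is almost everywhere constant on each interval on which $X$ is constant. Let $\Gamma(X)$ be the set of $m\in[0,1]$ which lie in no open subinterval of $(0,1)$ on which $X$ is constant. Up to null sets, the intervals $(0,m)$ with $m\in\Gamma(X)$ generate the same $\sigma$-algebra as $X$.

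A locally Lipschitz path $X:[0,\infty)\to\K$ has a derivative $V_t\in L^2$ at almost every $t>0$; we call such times {\it regular}. At a regular time, $V_t$ is a function of $X_t$. Indeed, on an interval where $X_t$ is constant, the forward difference quotients are nondecreasing and the backward ones are nonincreasing. We use the representative $X_t(m)=X_0(m)+\int_0^tV_s(m)ds$ and set
\[
r_t(m,m'):=X_t(m)-X_t(m').
\]
By considering rational times, we find a set $\Omega\subset(0,1)$ of full measure on which every $X_t$ is nondecreasing and every trajectory $t\mapsto X_t(m)$ is locally $H^1$.

\subsection{Lagrangian solutions}
Given such a path and a pair force $\sigma$ for $\rho_t=(X_t)_\#dm$, define
\begin{gather*}
\Sigma_t(m,m'):=\sigma(X_t(m),X_t(m'),t),\qquad P_t:=\Sigma_t+cr_t\in\partial U(r_t),\\
F_t:=-\int_0^1\Sigma_t(\cdot,m')\,dm',\qquad Y_t:=V_0+\int_0^tF_s\,ds,\qquad Z_t:=X_0+\int_0^tY_s\,ds.
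\end{gather*}
In general, $F_t,Y_t,Z_t$ only belong to $L^1$. Since $U$ is even and convex, $r_tP_t\ge0$. By antisymmetry, for bounded $g$,
\be\label{anti}
\ip g{F_t}=-\frac12\iint\Sigma_t(m,m')\,(g(m)-g(m')).
\ee

\begin{defn}
A locally Lipschitz $X:[0,\infty)\to\K$ starting at $X_0$, together with a pair force, is a {\it Lagrangian solution} if
\begin{align}
&\frac{X_s}{S(s)}-\frac{X_t}{S(t)}\in\K&&\text{for $0<s\le t$},\label{L1}\\
&\ip g{X_t-Z_t}=0&&\text{for $t>0$ and each bounded function $g$ of $X_t$}.\label{L2}
\end{align}
\end{defn}

Condition \eqref{L1} is the quantitative sticky particle property. After shrinking $\Omega$, it says that $r_t(m,m')/S(t)$ is nonincreasing in $t$ for all $m>m'$ in $\Omega$. As $\frac d{dt}(X/S)=-(\ell X-V)/S$, it is equivalent to
\be\label{L1d}
\ell(t)X_t-V_t\in\K\quad\text{for almost every $t>0$}.
\ee
If $V_t=v(X_t,t)$, this is exactly \eqref{ent}.

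By \eqref{L1}, a function of $X_t$ is also a function of $X_s$ for $0<s\le t$. Hence, for each bounded function $g$ of $X_t$, we have the {\it averaging property}
\be\label{avg}
\ip g{X_s}=\ip g{Z_s}\quad(0\le s\le t),\qquad \ip g{V_s}=\ip g{Y_s}\quad(s\le t\text{ regular}).
\ee
It yields an estimate which depends on $W$ only through $c$. We write $f^\circ:=f-\int_0^1f$.

\begin{lem}\label{spread}
A Lagrangian solution satisfies $\int_0^1X_t=\int_0^1(X_0+tV_0)$ and
\[
\int_0^1\beta(X_t^\circ)\,dm\le\int_0^1\beta\big(S'(t)X_0^\circ+S(t)V_0^\circ\big)\,dm
\]
for every $t\ge 0$ and convex $\beta:\R\to[0,\infty)$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{anti} and \eqref{L2} with $g=1$. For the second, monotone convergence allows us to assume that $\beta$ is Lipschitz. Fix $t>0$, let $g=\beta'(X_t^\circ)$ with $\beta'$ the right derivative, and set $H(s):=\ip{g^\circ}{X_s}=\ip{g^\circ}{Z_s}$ on $[0,t]$. If $g(m)>g(m')$, then $r_s(m,m')>0$ for $0<s\le t$, and so $P_s(m,m')\ge0$. By \eqref{anti},
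\[
\ddot H(s)\le\frac c2\iint r_s(m,m')(g(m)-g(m'))=cH(s).
\]
Duhamel's formula gives $H(t)\le S'(t)H(0)+S(t)\dot H(0)$. That is,
$\ip g{S'(t)X_0^\circ+S(t)V_0^\circ-X_t^\circ}\ge0$, and the claim follows from the convexity of $\beta$.
\end{proof}

\subsection{Finite particle systems}\label{finite}
Suppose that $W\in C^1(\R)$ and $\rho_0=\sum_{i=1}^Nm_i\delta_{x_i}$ with $x_1<\dots<x_N$. {\it Sticky particle trajectories} are continuous, piecewise $C^2$ paths $\gamma_i$ with $\gamma_i(0)=x_i$ and $\dot\gamma_i(0+)=v_0(x_i)$ which satisfy
\be\label{newton}
\ddot\gamma_i=-\sum_{j=1}^Nm_jW'(\gamma_i-\gamma_j)
\ee
at all but finitely many times, stay together once they meet, and change velocity only in collisions, where the incoming velocities are replaced by their mass average.

They define a locally Lipschitz path $X$ of step functions in $\K$. We use the following facts from \cite[Propositions 2.1, 2.5, 2.6 and 2.8]{H1}. Such trajectories exist for all time. They satisfy \eqref{L1}, the identity $\ip g{V_t}=\ip g{Y_t}$ for regular $t$ and functions $g$ of $X_t$, and $E(t)\le E(0)$. The proofs of the last three facts use only the properties just listed, and the case $c=0$ follows on letting $c\to0^+$.

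Integrating the identity in time gives \eqref{L2}, so $X$ is a Lagrangian solution. Choosing $g=X_t$ and $g=V_t$, and differentiating $\ip{X_t}{Y_t}$, we also obtain the virial identity
\be\label{virial}
\frac12\int_0^T\!\!\iint r_t\Sigma_t\,dt=\int_0^T\|V_t\|^2dt+\ip{X_0}{V_0}-\ip{X_T}{V_T}
\ee
for regular $T$.

\subsection{Compactness}
\begin{prop}\label{compact}
Let $W_n$ be even potentials which satisfy \eqref{semi} with the same $c$ and converge locally uniformly to $W$. Let $X^n$ be Lagrangian solutions for $W_n$ whose data converge to $(X_0,V_0)$ in $L^2\times L^2$. Suppose that for each $T>0$
\be\label{bounds}
\sup_n\Big(\operatorname*{ess\,sup}_{t\le T}\|V^n_t\|+\int_0^T\!\!\iint r^n_tP^n_t\,dt\Big)<\infty.
\ee
Then a subsequence converges in $L^2$, locally uniformly in time, to a Lagrangian solution $X$ for $W$. Moreover, $\int_0^T\!\iint r_tP_t\,dt<\infty$ for each $T$.
\end{prop}
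\begin{proof}
1. Lemma \ref{spread} with $\beta(x)=(|x|-R)_+^2$ shows that the functions $|X^n_t|^2$, $t\le T$, are uniformly integrable. By Helly's theorem, the $X^n_t$ lie in a compact subset of $L^2$. The Arzel\`a--Ascoli theorem gives a subsequence converging locally uniformly to a locally Lipschitz $X$, which satisfies \eqref{L1}. We may assume that $r^n\to r$ almost everywhere.

2. For each $R$, the functions $P^n$ are uniformly bounded on $\{|r^n|\le R\}$, while $|P^n|\le r^nP^n/R$ elsewhere. They are therefore uniformly integrable on $(0,T)\times(0,1)^2$. Along a further subsequence, they converge weakly in $L^1$ on each such set to an antisymmetric $P$. On any set of finite time extent where $r$ is bounded and $r^n\to r$ uniformly, we can pass to the limit in the integrals of $r^nP^n$ and of
\[
U_n(y)\ge U_n(r^n)+P^n(y-r^n),\qquad y\in\mathbb Q.
\]
By Egorov's theorem, $P\in\partial U(r)$ almost everywhere and $rP$ is integrable for $t\le T$.

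3. Define $Z$ using $\Sigma:=P-cr$. For each $t$, $Z_t^n\to Z_t$ weakly in $L^1$. If $h$ is bounded and continuous, $h(X^n_t)\to h(X_t)$ boundedly and in measure. Thus $\ip{h(X_t)}{X_t-Z_t}=0$, which implies \eqref{L2}.

Finally, replace $\Sigma$ by its conditional expectation given $(X_t(m),X_t(m'),t)$. This defines a pair force, as the sets $\partial W(x)$ are closed intervals, and it leaves the integral of $rP$ unchanged. It also preserves \eqref{L2}, since a function of $X_t$ is a function of $X_s$ for $0<s\le t$.
\end{proof}

\section{Solutions of the pressureless Euler equations}\label{S3}
\subsection{Existence}
\begin{prop}\label{LtoE}
If $X$ is a Lagrangian solution, there is a Borel $v$ with $V_t=v(X_t,t)$ for almost every $t$. Together with $\rho_t=(X_t)_\#dm$, it is a weak solution which satisfies \eqref{ent}.
\end{prop}
\begin{proof}
Let $v$ be the density, with respect to $d\rho_tdt$, of the image of $V_t(m)\,dm\,dt$ under $(m,t)\mapsto(X_t(m),t)$. As $V_t$ is a function of $X_t$, we have $V_t=v(X_t,t)$, and \eqref{ent} follows from \eqref{L1d}.

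Given a test function $\phi$, set $g_t=\phi(X_t,t)$. This path is Lipschitz in $L^2$, with $\dot g_t=(\partial_t\phi+v\partial_x\phi)(X_t,t)$. Integrating in $m$ and $t$ gives \eqref{wmass}. By \eqref{avg}, $\ip{g_{t+h}}{V_{t+h}-V_t}=\ip{g_{t+h}}{\int_t^{t+h}F_sds}$ for each $h>0$ and almost every $t$. Therefore
\[
\int_0^\infty\Big\langle\frac{g_{t+h}-g_t}h,V_t\Big\rangle dt
+\int_0^\infty\Big\langle g_{t+h},\frac1h\int_t^{t+h}F_s\,ds\Big\rangle dt
=-\frac1h\int_0^h\ip{g_t}{Y_t}\,dt.
\]
As $h\to0$, this becomes $\int_0^\infty(\ip{\dot g_t}{V_t}+\ip{g_t}{F_t})dt=-\ip{g_0}{V_0}$, which is \eqref{wmom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
1. Let $U_n(x):=\min_y\{U(y)+n(x-y)^2\}$ and $W_n:=U_n-cx^2/2$. The $U_n$ are even, convex and $C^1$, and $U(0)\le U_n\uparrow U$ locally uniformly. Choose successively finer partitions of $\R$ into finitely many intervals which together generate the Borel sets. Define $X_0^n,V_0^n$ by averaging $X_0,V_0$ over the preimages under $X_0$ of the intervals of the $n$th partition. These are data for finitely many distinct particles. They converge to $X_0,V_0$ in $L^2$ by the martingale convergence theorem. Jensen's inequality gives $\iint U_n(r^n_0)\le\iint U(r_0)$, so $\limsup_n E^n(0)\le E(0)$.

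Let $X^n$ be corresponding sticky particle solutions for $W_n$. Then
\be\label{En}
\frac12\|V^n_t\|^2+\frac12\iint U_n(r^n_t)\le E^n(0)+\frac c2\|(X^n_t)^\circ\|^2.
\ee
Lemma \ref{spread}, \eqref{En} and \eqref{virial} imply \eqref{bounds}. Propositions \ref{compact} and \ref{LtoE} now provide a Lagrangian solution $X$ and a weak solution satisfying \eqref{ent}.

Integrate \eqref{En} over an arbitrary time interval and use weak lower semicontinuity and Fatou's lemma. This gives $E(t)\le E(0)$ for almost every $t$. Fatou's lemma also gives $\liminf_{t\to0}\iint W(r_t)\ge\iint W(r_0)$, and \eqref{kin} follows.

2. We claim that $\Sigma\dot r$ is integrable over compact time intervals in $(0,\infty)$. For almost every $(m,m')$, the function $t\mapsto U(r_t)$ is locally absolutely continuous with derivative $P_t\dot r_t$. By \eqref{L1d}, and as $\dot r=0$ almost everywhere on $\{r=0\}$, we have $P\dot r\le\ell\,rP$. So the positive part of $P\dot r$ is integrable. The negative part is integrable too, because $\int_s^tP\dot r=U(r_t)-U(r_s)$ and $U(r_s)$ is integrable for almost every $s$. The claim follows, and so does
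\be\label{chain}
\frac d{dt}\iint W(r_t)=\iint\Sigma_t\dot r_t.
\ee

3. Let $\theta_R(x)=\max\{-R,\min\{x,R\}\}$ and $\beta_R(x)=\int_0^x\theta_R$. By convexity and \eqref{avg},
\[
\int_0^1\big(\beta_R(V_t)-\beta_R(V_{t-h})\big)dm\le\ip{\theta_R(V_t)}{V_t-V_{t-h}}
=\Big\langle\theta_R(V_t),\int_{t-h}^tF_s\,ds\Big\rangle
\]
for almost every $t>h$. Dividing by $h$ and letting $h\to0$, we find
\[
\frac d{dt}\int_0^1\beta_R(V_t)\,dm\le-\frac12\iint\Sigma_t(m,m')\big(\theta_R(V_t(m))-\theta_R(V_t(m'))\big)
\]
in the sense of distributions on $(0,\infty)$. The last integrand is dominated by $|\Sigma\dot r|$. Letting $R\to\infty$ and using \eqref{chain} gives $dE/dt\le0$.
\end{proof}

\subsection{Entropy solutions are Lagrangian}
We need a standard observation.

\begin{lem}\label{strong}
Suppose $X^n\to X_0$ in $L^2$, $\limsup\|V^n\|\le\|V_0\|$, and $\ip{h(X^n)}{V^n}\to\ip{h(X_0)}{V_0}$ for all $h$ in a subset of $C_c^\infty(\R)$ which is dense in $L^2(\rho_0)$. Then $V^n\to V_0$ in $L^2$.
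\end{lem}
\begin{proof}
We have $\ip{h(X_0)}{V^n}\to\ip{h(X_0)}{V_0}$ for these $h$, and by density for $h=v_0$. Now expand $\|V^n-V_0\|^2$.
\end{proof}

\begin{prop}\label{EtoL}
Let $\rho,v$ be an entropy solution. Then $\rho_t=(X_t)_\#dm$ for a Lagrangian solution $X$ with $V_t=v(X_t,t)$ for almost every $t$. Moreover, $V_t\to V_0$ in $L^2$ as $t\to0^+$ outside a null set.
\end{prop}
\begin{proof}
1. By the superposition principle \cite[Theorem 8.2.1]{AGS}, on each bounded time interval the $\rho_t$ are the marginals of a probability measure on integral curves of $v$. Thus $\rho_t$ has finite second moment, and the corresponding $X_t\in\K$ satisfy $\|X_t-X_s\|\le\int_s^t\|v(\cdot,\tau)\|_{L^2(\rho_\tau)}d\tau$. So $X$ is locally Lipschitz.

Equation \eqref{wmass} implies that for almost every $t$, $\ip{h'(X_t)}{V_t-v(X_t,t)}=0$ for all $h\in C_c^\infty(\R)$. A finite signed measure on $\R$ with zero derivative vanishes. As $V_t$ is a function of $X_t$, it follows that $V_t=v(X_t,t)$. Now \eqref{ent} gives \eqref{L1}.

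By \eqref{wmom}, for each $h\in C_c^\infty(\R)$ the function $\ip{h(X_t)}{V_t}$ agrees almost everywhere with a continuous function whose initial value is $\ip{h(X_0)}{V_0}$. Lemma \ref{strong}, applied with countably many $h$, and \eqref{kin} give the last assertion of the proposition. It remains to prove \eqref{L2}.

2. Fix $0<s<t$ and $\chi\in C_c^\infty(s,t)$. Consider $m_1<m_2$ in $\Omega$ for which $d(\tau):=r_\tau(m_2,m_1)$ is positive at $\tau=t$, and hence on $[s,t]$. Let $\psi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We use
\[
\phi(x,\tau)=\chi(\tau)\,\psi\Big(\frac{x-X_\tau(m_1)}{d(\tau)}\Big)
\]
in \eqref{wmom}. This is justified by mollifying the two $H^1$ trajectories and cutting off at spatial infinity. With $\xi_\tau(m):=r_\tau(m,m_1)/d(\tau)$, we obtain
\be\label{test}
\int_s^t\big(\dot\chi\ip{\psi(\xi)}V+\chi\ip{\psi(\xi)}F\big)d\tau
=-\int_s^t\!\!\int_{m_1}^{m_2}\chi\,\psi'(\xi)\,\dot\xi\,V\,dm\,d\tau.
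\ee
For $m\in\Omega\cap(m_1,m_2)$, we have $\xi=a/(a+b)$, where $a=r(m,m_1)/S$ and $b=r(m_2,m)/S$ are nonnegative and nonincreasing in time. Hence $|\dot\xi|\le-\frac d{d\tau}\log(a+b)$. Furthermore, $X_\tau$ and $\ell X_\tau-V_\tau$ are nondecreasing and bounded in $L^2$, so $V$ is essentially bounded on $[s,t]\times I$ for every compact $I\subset(0,1)$. When $[m_1,m_2]\subset I$, the right side of \eqref{test} is therefore at most
\be\label{err}
C\,(m_2-m_1)\log\frac{d(s)S(t)}{d(t)S(s)}
\ee
in absolute value, with $C$ independent of $m_1,m_2$.

3. Split $[m_1,m_2]$ at a point of $\Omega$ in its middle third. Since $d$ is additive, one of the two pieces has $d(t)>0$ and a ratio $d(s)/d(t)$ no larger than that of the whole interval. Repeating this, we obtain intervals which shrink to a point $m\in[m_1,m_2]$ and along which \eqref{err} tends to $0$. At this point,
\be\label{cut}
\int_s^t\Big(\dot\chi\int_0^mV_\tau+\chi\int_0^mF_\tau\Big)d\tau=0.
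\ee
The set of $m\in[0,1]$ satisfying \eqref{cut} is closed. It contains $0$, and it contains $1$ by the choice $\phi=\chi$. We have shown that it meets every interval $[m_1,m_2]$ as above. So it contains $\Gamma(X_t)$.

As $s$ and $\chi$ are arbitrary, $\int_0^m(V_\tau-Y_\tau)$ is almost everywhere constant on $(0,t)$ for each $m\in\Gamma(X_t)$. The constant is zero by step 1. Integrating gives $\int_0^m(X_t-Z_t)=0$ on $\Gamma(X_t)$, which is \eqref{L2}.
\end{proof}

\section{Uniqueness and stability}\label{S4}
In this section we assume \eqref{split}. Then $|W'(x)|\le C(1+|x|)$, so $E(0)$ is finite and $\|F_t\|\le C(1+\|X_t\|)$.

\subsection{A variational inequality}
We first show that entropy solutions satisfy the differential inclusion studied in \cite{BGSW}.

\begin{lem}\label{vi}
Let $X$ correspond to an entropy solution. At every regular time $t$,
\[
\ip{Y_t-V_t}{\Xi-X_t}\le0\quad\text{for all }\Xi\in\K.
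\]
\end{lem}
\begin{proof}
Fix $m\in(0,1)$ and set $u(t):=\int_0^m(Z_t-X_t)$. We claim that
\be\label{tangent}
u(s)-u(t)+(t-s)\dot u(t)\ge0
\ee
whenever $t$ is regular, $0<s<t$, and $c(t-s)^2S(t)\le2S(s)$.

If $m\in\Gamma(X_t)$, then $u=0$ on $[0,t]$ by \eqref{avg}, and the claim is clear. Otherwise, $m$ lies in a maximal interval $(a,b)$ on which $X_t$ is constant. The functional
\[
L(w):=\frac{m-a}{b-a}\int_m^bw-\frac{b-m}{b-a}\int_a^mw
\]
is nonnegative on $\K$. Since $a,b\in\Gamma(X_t)$, \eqref{avg} gives $u(\tau)=q(\tau)-L(Z_\tau)$ for $\tau\le t$, where $q(\tau):=L(X_\tau)$. As $q\ge0$ and $q(t)=0$, also $\dot q(t)=0$. The monotonicity of $\partial U$ implies $cX_\tau-F_\tau\in\K$. Together with \eqref{L1}, this gives
\[
L(F_\tau)\le cq(\tau)\le c\,\frac{S(t)}{S(s)}\,q(s)\quad\text{for almost every }\tau\in(s,t).
\]
By Taylor's formula, the left side of \eqref{tangent} equals $q(s)-\int_s^t(\tau-s)L(F_\tau)d\tau$, which is therefore nonnegative.

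Inequality \eqref{tangent} shows that $t\mapsto(u(t)-u(s))/(t-s)$ is nondecreasing for $s<t$ in a small neighborhood of any positive time. So $u$ is convex. Since $u(0)=0$ and $\dot u(0+)=0$ by Proposition \ref{EtoL}, we conclude that $\int_0^m(Y_t-V_t)\ge0$ for every $m$, with equality at $m=1$. Thus $\ip{Y_t-V_t}\Xi\le0$ for nondecreasing step functions $\Xi$, and by density for all $\Xi\in\K$. Finally, $\ip{Y_t-V_t}{X_t}=0$ by \eqref{avg} and truncation.
\end{proof}

\subsection{The singular part of the force}
Set $B(x):=\alpha+\int_0^xk$ for $x>0$ and $B(0):=0$.

\begin{lem}\label{key}
Let $r,\tilde r:[0,T]\to[0,\infty)$ be continuous, with $r/S$ and $\tilde r/S$ nonincreasing on $(0,T]$. If $\varphi:=(r-\tilde r)/S^2$ is integrable, then
\[
\int_0^T\varphi(t)\int_0^t\big(B(r(s))-B(\tilde r(s))\big)\,ds\,dt\ge0.
\]
\end{lem}
\begin{proof}
The jump of $B$ at $0$ contributes a nonnegative integrand. Indeed, if $r(s)>0=\tilde r(s)$ for some $s>0$, then $\tilde r(t)=0$ and $\varphi(t)\ge0$ for $t\ge s$; the opposite case is symmetric. So we may assume $\alpha=0$. By dominated convergence, we may also replace $k$ by the bounded function $k_\epsilon:=k(\cdot+\epsilon)$. It satisfies
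\[
k_\epsilon(\lambda x)\ge k(\lambda(x+\epsilon))\ge\lambda^{-2}k_\epsilon(x),\qquad\lambda\ge1,\ x\ge0.
\]
With $r^\theta:=\theta r+(1-\theta)\tilde r$, we can write
\[
B(r(s))-B(\tilde r(s))=w(s)\varphi(s),\qquad w(s):=S(s)^2\int_0^1k_\epsilon(r^\theta(s))\,d\theta.
\]
For $0<s<t$ and $\lambda=S(t)/S(s)$, we have $r^\theta(t)\le\lambda r^\theta(s)$. Hence $k_\epsilon(r^\theta(t))\ge\lambda^{-2}k_\epsilon(r^\theta(s))$, and $w$ is nondecreasing. Each set $\{w>\eta\}$ is thus an interval with endpoints $s_\eta$ and $T$, where $s_\eta=T$ if it is empty. The integral in question equals
\[
\int_0^\infty\!\!\int_{s_\eta}^T\varphi(s)\int_s^T\varphi(t)\,dt\,ds\,d\eta
=\frac12\int_0^\infty\Big(\int_{s_\eta}^T\varphi\Big)^2d\eta\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
1. Existence follows from Theorem \ref{exist}. Let $X,\tilde X$ correspond to two entropy solutions with the same data. Fix $T>0$, and put $\delta=X-\tilde X$ and $e=r-\tilde r$. Lemma \ref{vi}, applied to both solutions, gives
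\be\label{diff}
\frac12\frac d{dt}\|\delta_t\|^2\le\ip{\delta_t}{Y_t-\tilde Y_t}=\int_0^t\ip{\delta_t}{F_s-\tilde F_s}\,ds.
\ee
In particular, $\|\delta_t\|\le Ct^2$ on $[0,T]$.

By concavity, $\omega(x)\le\omega(\epsilon)(1+x/\epsilon)$ for all $x,\epsilon>0$. The $L^2$ norm of $e_s$ is at most $2\|\delta_s\|$. Taking $\epsilon=\|\delta_s\|$ shows that the $L^2$ norm of $A(r_s)-A(\tilde r_s)$ is at most $3\omega(\|\delta_s\|)$. Using antisymmetry for the rest of the force, we get
\be\label{force}
\ip{\delta_t}{F_s-\tilde F_s}\le3\|\delta_t\|\,\omega(\|\delta_s\|)-\iint_{m>m'}e_t\big(B(r_s)-B(\tilde r_s)\big).
\ee

Divide \eqref{diff} by $S(t)^2$ and integrate from $0$. Since $e_t/S(t)^2$ is bounded in $L^2$, Fubini's theorem applies, and Lemma \ref{key} can be used for almost every pair $m>m'$. The contribution of the last term in \eqref{force} may therefore be dropped. Set $D(t):=\|\delta_t\|/S(t)$ and $G(t):=\int_0^t\omega(\|\delta_s\|)ds$. As $D(0+)=0$, $S'\ge0$ and $S(\tau)\ge\tau$, we obtain
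\[
\frac12D(t)^2\le3\int_0^tD(\tau)\frac{G(\tau)}\tau\,d\tau.
\]
Taking the supremum over $[0,t]$ gives $D(t)\le6\int_0^tG(\tau)\tau^{-1}d\tau$. Thus, for a constant $C$ depending on $T$,
\[
\|\delta_t\|\le z(t):=Ct\int_0^t\frac{G(\tau)}\tau\,d\tau,\qquad0\le t\le T.
\]
Here $z(0)=\dot z(0)=0$, $\dot z\ge0$, and
\[
\ddot z(t)=C\Big(\frac{G(t)}t+\omega(\|\delta_t\|)\Big)\le2C\omega(z(t)).
\]
Multiplying by $\dot z$ and integrating yields $\dot z\le2\sqrt{Cz\,\omega(z)}$. If $z(T)>0$, then $\int_0^{z(T)}(r\omega(r))^{-1/2}dr\le2\sqrt C\,T$, contrary to \eqref{osg}. So $X=\tilde X$ and $V=\tilde V$, which proves $(i)$.

2. Let $X^n$ correspond to the solutions in $(ii)$. Then $X^n_0\to X_0$ in $L^2$, and $V_0^n\to V_0$ by Lemma \ref{strong}. Lemma \ref{spread} bounds $X^n_t$, and hence $F^n_t$, in $L^2$ for $t\le T$. By \eqref{avg},
\[
\|V^n_t\|\le\|Y^n_t\|\le\|V_0^n\|+Ct.
\]
So \eqref{bounds} holds. Every limit given by Proposition \ref{compact} likewise satisfies $\|V_t\|\le\|V_0\|+Ct$. By Proposition \ref{LtoE}, it defines an entropy solution. Part $(i)$ identifies the limit, so the whole sequence converges.

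3. If $X_0$ and $V_0$ are bounded, then $E(0)<\infty$ for any $W$. Lemma \ref{spread} with $\beta(x)=(|x|-R)_+$ shows that the supports of all entropy solutions have uniformly bounded diameter for $t\le T$. Lemma \ref{vi} and step 1 then use $W'$ only on a bounded interval. This proves the last assertion.
\end{proof}

\section{Nonuniqueness}\label{S5}
\subsection{Four particles}
The first example rests on a resonance which amplifies a perturbation infinitely many times within a finite time.

\begin{lem}\label{osc}
Suppose the modulus $\omega$ violates \eqref{osg}. There are $T>0$, a Lipschitz function $f$, and a nondecreasing function $h$ with modulus $C\omega$, such that $f(0)=h(0)=0$ and
\[
\ddot z+h(z)=f(t),\qquad z(0)=\dot z(0)=0
\]
has two increasing solutions $z_\pm\in C^2([0,T])$ which agree on no interval $[0,\epsilon]$.
\end{lem}
\begin{proof}
1. Let $\mu>0$ and $\Theta$ be the first Dirichlet eigenvalue and eigenfunction of $\Theta''+\mu s\Theta=0$ on $[0,1]$, with $\Theta'(0)=1$. Then $\Theta$ is positive and concave on $(0,1)$. Since $(\Theta'^2+\mu s\Theta^2)'=\mu\Theta^2$, we have $\Lambda:=-\Theta'(1)>1$. Set
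\[
u_j:=\Lambda^{-j},\qquad\tau_j:=\sqrt{u_j/\omega(u_j)}.
\]
As $r/\omega(r)$ is nondecreasing, $\tau_j\log\Lambda\le\int_{u_j}^{u_{j-1}}(r\omega(r))^{-1/2}dr$. Hence $t_j:=2\sum_{i>j}\tau_i$ is finite and tends to $0$. Let $T=t_0$. For $j\ge1$, let $I_j$ and $J_j$ be the left and right halves of $[t_j,t_{j-1}]$. On each of these intervals of length $\tau_j$, let $s\in[0,1]$ denote the increasing affine parameter.

Fix a smooth nondecreasing $\chi$ which equals $0$ near $0$ and $1$ near $1$. Define $e$, $y$ and a coefficient $a$ by $e(0)=y(0)=0$ and
\[
\begin{array}{llll}
e=\dfrac{u_j\tau_j}{2\Lambda}\Theta(s),&\dot y=u_j,&a=\dfrac{\mu s}{\tau_j^2}&\text{on }I_j,\\[12pt]
e=-\dfrac{u_j\tau_j}{2\pi}\sin(\pi s),\quad&\dot y=u_j+(u_{j-1}-u_j)\chi(s),\quad&a=\dfrac{\pi^2}{\tau_j^2}\quad&\text{on }J_j.
\end{array}
\]
The function $e$ vanishes at all endpoints, and its one-sided derivatives agree there. It is $C^2$ on $(0,T]$ and satisfies $\ddot e=-ae$. Since $|\dot e|\le\dot y/2$, the functions $z_\pm:=y\pm e$ are increasing. They map $I_j$ onto $y(I_j)$ and $J_j$ onto $y(J_j)$.

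2. Define $h$ on $[0,y(T)]$ by $h(0)=0$ and $h'(y(t))=a(t)$. On $y([t_j,t_{j-1}])$, its slope is at most $C\tau_j^{-2}=C\omega(u_j)/u_j$ and its total increase is at most $C\omega(u_j)\tau_j$. In particular, $h'$ is integrable. Consider an interval of length $r$. The pieces with $u_j\ge r$ contribute at most $C\omega(r)$ to the increase of $h$ over it, by the bound on the slope. The other pieces contribute at most $C\omega(r)\sum_j\tau_j$. So $h$ has modulus $C\omega$.

As $h'$ is affine on each $y(I_j)$ and $y(J_j)$,
\[
h(z_+)-h(z_-)=2e\,h'(y)=-2\ddot e.
\]
Both $z_+$ and $z_-$ therefore solve the equation with $f:=\ddot y+\frac12(h(z_+)+h(z_-))$. On $[t_j,t_{j-1}]$, we have $|\dot f|\le Cu_j/\tau_j^2\le C\omega(1)$ and $|\ddot y|+|\ddot e|\le Cu_j/\tau_j=C\sqrt{u_j\omega(u_j)}$. Thus $f$ is Lipschitz with $f(0)=0$, and $z_\pm$ are $C^2$ up to $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non} $(i)$]
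Define $d$ by
\[
\ddot d=-2f+\tfrac12\big(h(z_+)+h(z_-)\big),\qquad d(0)=3,\quad\dot d(0)=1.
\]
Decrease $T$ so that $\dot d\ge1/2$, $d\le13/4$ and $z_\pm\le1/4$ on $[0,T]$. Let $W'$ be the odd function which vanishes on $[0,1]\cup[7/2,\infty)$, satisfies
\[
W'(1+z)=2h(z)\quad\big(0\le z\le\max z_\pm(T)\big),\qquad W'(d(t))=4f(t)\quad(0\le t\le T),
\]
and interpolates affinely on the two remaining intervals of $(0,\infty)$. It is continuous with compact support. It is nondecreasing where it is defined by $h$, and Lipschitz elsewhere. Hence $W$ is semiconvex and $W'$ has modulus $C\omega$.

Consider four particles of mass $1/4$ with center of mass $0$ and consecutive gaps $d_1,d_2,d_3$. As long as only neighbors interact, \eqref{newton} is equivalent to
\begin{align*}
\ddot d_i&=-\tfrac12W'(d_i)+\tfrac14W'(d_2)\qquad(i=1,3),\\
\ddot d_2&=-\tfrac12W'(d_2)+\tfrac14\big(W'(d_1)+W'(d_3)\big).
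\end{align*}
Both $(1+z_+,d,1+z_-)$ and $(1+z_-,d,1+z_+)$ solve this system on $[0,T]$. Particles which are not neighbors remain at distance at least $4$, so indeed they do not interact. The two motions are distinct and have the same initial positions and velocities. Continue them beyond $T$ as sticky particle trajectories. By section \ref{finite} and Proposition \ref{LtoE}, both are weak solutions satisfying \eqref{ent}. They satisfy \eqref{kin} since the velocities are continuous at $t=0$.
\end{proof}

\subsection{A convex potential}
In the second example, a cluster absorbs infinitely many particles and grazes the region where the force is not Lipschitz between every other pair of collisions.

\begin{proof}[Proof of Theorem \ref{non} $(ii)$]
1. Let $h(z):=\min\{(2z)_+^{1/4},1\}$, and let $W$ be even with $W'(x)=3h(x-1)$ for $x\ge0$. We consider motions which are symmetric about the origin, with mass $1/3$ at rest at $0$ and mass $1/3$ within distance $1/4$ of each of the points $\pm1$. Particles on the same side do not interact, and a particle at $x=1+z$ obeys $\ddot z=-1-h(z)$. In the coordinate $\zeta:=z+t^2/2$, particles therefore move along lines as long as $\zeta\le t^2/2$.

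A particle which enters $\{z>0\}$ with a small speed $u$ makes an excursion which lasts at most $2u$ and is symmetric in time. During it, $\frac12\dot z^2+z+\int_0^zh=\frac12u^2$, and $\dot\zeta$ decreases by
\[
\kappa(u):=\int h(z)\,dt=\int_{-u}^u\frac{h(z)}{1+h(z)}\,d\dot z.
\]
This function is continuous and comparable to $u^{3/2}$. The duration of the excursion is $2u-\kappa$. So a particle arriving on the line $L(t)=\frac12[t^2+u^2-(t-\tau-\kappa/2)^2]$ reaches its largest $z$ at time $\tau$ and leaves on the line $L(t)-\kappa(t-\tau)$.

2. For large $j$, let $t_j=2^{-j}$ and $\kappa_j=16^{-j}$, and choose a small $u_j$ with $\kappa(u_j)=\kappa_j$. Then $u_j^2=O(2^{-16j/3})=o(\kappa_jt_j)$. Define the lines
\begin{align*}
L_j^+(t)&:=\tfrac12\big[t^2+u_j^2-(t-t_j-\kappa_j/2)^2\big],&L_j^*(t)&:=L_j^+(t)-\kappa_j(t-t_j),\\
L_j^-(t)&:=L_j^+(t)-\kappa_j\Big(\frac t{33}-\frac{t_j}{65}\Big),&D_j(t)&:=2L_{j-1}^+(t)-L_j^-(t).
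\end{align*}
A particle on $L_j^+$ makes an excursion around time $t_j$ and leaves on $L_j^*$. A particle on $L_j^-$ makes none, because
\[
\max_t\Big(L_j^-(t)-\frac{t^2}2\Big)=\frac{u_j^2}2-\Big(\frac1{33}-\frac1{65}\Big)\kappa_jt_j+O(\kappa_j^2)<0
\]
for large $j$. Using $\kappa_{j-1}=16\kappa_j$ and $t_{j-1}=2t_j$, we compute
\be\label{swap}
\tfrac12(L_j^-+D_j)=L_{j-1}^+,\qquad\tfrac12(L_j^*+D_j)=L_{j-1}^-.
\ee

Substitute $t=t_js$ and divide by $t_j^2$. As $j\to\infty$, the lines $L_j^\pm$ and $L_j^*$ tend to $s-\frac12$, while $D_j$ tends to $3s-\frac72$ and $D_{j-1}$ to $6s-14$. The excursion shrinks to the instant $s=1$. Consequently, $D_j$ crosses each of $L_j^-$ and $L_j^*$ from below at a time $(\frac32+o(1))t_j$. Moreover, for large $j$,
\be\label{order}
D_{j-1}(t)<D_j(t)<t^2/2,\qquad0\le t\le1.55\,t_j.
\ee

3. Fix a large $J$. For each $j\ge J$, start a particle of mass $m_j=2^{J-j}/6$ on the line $D_j$. These masses add up to $1/3$, and $\sum_{i>j}m_i=m_j$. The initial positions increase to $1$ and the initial velocities decrease to $0$, so affine interpolation gives a bounded, absolutely continuous $v_0$.

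We describe two motions with these data. Particle $j$ follows $D_j$ until, near time $\frac32t_j$, it joins a cluster made of all particles $i>j$. After the preceding collision, this cluster sets out on $L_j^+$ or on $L_j^-$. In the first motion, the sign is $+$ for even $j$ and $-$ for odd $j$. In the second, the signs are reversed. By \eqref{swap}, the path of the cluster is continuous and each collision conserves momentum. By \eqref{order} and the limits in step 2, there are no other collisions, and the free particles stay in $\{z<0\}$. Once particle $J$ has been absorbed, three particles $-x,0,x$ remain. We continue with $\ddot x=-\frac13(W'(x)+W'(2x))$ until they meet, after which they rest at the origin.

4. Velocities and accelerations are bounded, each particle undergoes finitely many collisions, and only finitely many collisions occur after any time $s>0$. Summing Newton's law over the particles on $[s,\infty)$ and letting $s\to0$ by dominated convergence gives \eqref{wmom}. Conditions \eqref{wmass} and \eqref{kin} follow in the same way.

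The gap between particles $j$ and $j+1$ is concave until it closes. Indeed, in the coordinate $\zeta$, particle $j$ moves on a line, while particle $j+1$ is slowed by its first collision and by any excursion. The gap between the origin and particle $J$ is also concave until it closes. Each of these gaps, divided by $t$, is therefore nonincreasing. Adding consecutive gaps gives \eqref{L1} with $c=0$, and hence \eqref{ent}.

Both motions are thus entropy solutions. At each time $t_j$, exactly one of them has mass in $\{x>1\}$, so they are distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
{\em Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, Basel, second edition, 2008.

\bibitem{BGSW} Y.~Brenier, W.~Gangbo, G.~Savar\'e, and M.~Westdickenberg.
Sticky particle dynamics with interactions. {\em J. Math. Pures Appl.}, 99:577--617, 2013.

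\bibitem{BG} Y.~Brenier and E.~Grenier.
Sticky particles and scalar conservation laws. {\em SIAM J. Numer. Anal.}, 35:2317--2328, 1998.

\bibitem{BN} A.~Bressan and T.~Nguyen.
Non-existence and non-uniqueness for multidimensional sticky particle systems. arXiv:1312.1636.

\bibitem{CG} J.~A. Carrillo and S.~T. Galtung.
Equivalence of entropy solutions and gradient flows for pressureless 1D Euler systems. arXiv:2312.04932.

\bibitem{CISS} G.~Crippa, M.~Inversi, C.~Saffirio, and G.~Stefani.
Existence and stability of weak solutions of the Vlasov--Poisson system in localized Yudovich spaces. arXiv:2306.00523.

\bibitem{D} A.~Dermoune.
Probabilistic interpretation of sticky particle model. {\em Ann. Probab.}, 27:1357--1367, 1999.

\bibitem{ERS} W.~E, Y.~Rykov, and Y.~Sinai.
Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics. {\em Comm. Math. Phys.}, 177:349--380, 1996.

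\bibitem{HW} F.~Huang and Z.~Wang.
Well posedness for pressureless flow. {\em Comm. Math. Phys.}, 222:117--146, 2001.

\bibitem{H1} R.~Hynd.
Sticky particles and the pressureless Euler equations in one spatial dimension. arXiv:1804.09340.

\bibitem{H2} R.~Hynd.
A trajectory map for the pressureless Euler equations. arXiv:1902.04197.

\bibitem{HK} R.~Hynd and H.~K. Kim.
Uniqueness of pressureless flow. arXiv:2610.11927.

\bibitem{La} O.~A. Ladyzhenskaya.
{\em The boundary value problems of mathematical physics}. Springer, New York, 1985.

\bibitem{LT} T.~M. Leslie and C.~Tan.
Entropic solutions to the 1D pressureless Euler system with nonlocal interactions. arXiv:2606.04785.

\bibitem{M} E.~Miot.
A uniqueness criterion for unbounded solutions to the Vlasov--Poisson system. arXiv:1409.6988.

\bibitem{NS} L.~Natile and G.~Savar\'e.
A Wasserstein approach to the one-dimensional sticky particle system. {\em SIAM J. Math. Anal.}, 41:1340--1365, 2009.

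\bibitem{NT} T.~Nguyen and A.~Tudorascu.
One-dimensional pressureless gas systems with/without viscosity. {\em Comm. Partial Differential Equations}, 40:1619--1665, 2015.

\bibitem{Sc} M.~Schatzman.
A class of nonlinear differential equations of second order in time. {\em Nonlinear Anal.}, 2:355--373, 1978.

\bibitem{St} W.~A. Strauss.
On weak solutions of semi-linear hyperbolic equations. {\em An. Acad. Brasil. Ci.}, 42:645--651, 1970.

\bibitem{X} A.~Xie, E.~Alayande, C.~Chun, Y.~Li, R.~Mawalkar, A.~Tudorascu, and A.~Van.
On one-dimensional pressureless Euler--Poisson systems: existence for non-semiconvex interaction potentials. arXiv:2610.25754.

\end{thebibliography}

\end{document}
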